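\documentclass[oneside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs,tikz,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PoA}{\mathsf{PoA}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\tx}{\widetilde x}
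\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Shape of the Price of Anarchy between Breakpoints: A Characterization of Networks and Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cominetti, Dose and Scarsini proved that, in a single-commodity nonatomic routing game with affine costs, the price of anarchy has no peak inside a demand interval on which the set of shortest paths is constant. We determine all the networks and cost classes for which this holds. A cost class is any set of continuous nondecreasing functions in which the free-flow time and the scale of the congestion term can be chosen freely. Apart from trivial cases, the class must consist of the functions $ax^d+b$ for a single degree $d\ge1$. For $d=1$ every network has the property. For $d$ above the golden ratio, exactly the series-parallel networks have it. For the degrees in between, the only additional networks are the Wheatstone networks with a series-parallel bridge. In particular, on series-parallel networks with quartic BPR costs the price of anarchy attains its maximum at a breakpoint. We also show that the affine class is the only one for which, on every network, the maximum is attained at a breakpoint, and the only one for which an abandoned active network never returns.
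\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nonatomic routing game a continuum of drivers crosses a congested network, and each driver takes a fastest route. The price of anarchy (PoA) compares the resulting total delay with the smallest one that a planner could achieve. Plotted against the traffic demand, it typically looks like a chain of smooth valleys separated by sharp spikes. The spikes occur at \emph{breakpoints}, where the set of fastest routes changes.

\citet[Theorem~4.4]{CDS} proved that this picture is correct for affine costs. Between consecutive breakpoints the PoA cannot rise and then fall, so the least efficient demand is a breakpoint. They also showed that the statement fails for two parallel links with costs $x$ and $1+x^2$. The standard model in traffic engineering lies between these cases: it uses the Bureau of Public Roads (BPR) functions $a_ex^d+b_e$ with a common degree, usually $d=4$. This paper finds the exact range of validity of the theorem.

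\subsection{Our contribution}

We consider directed networks, possibly with cycles, that have one origin-destination pair and at least two paths. The costs come from a class of continuous nondecreasing functions, not all constant, that is closed under changing the free-flow time and rescaling the congestion term. No smoothness or convexity is assumed.

Our main result, Theorem~\ref{th:main}, says that peaks between breakpoints can be excluded only if the class is
\[
\cB_d=\{x\mapsto ax^d+b:\ a,b\ge0\}
\]
for some real $d$. It then lists the networks for each degree. With $\varphi=(1+\sqrt5)/2$, the list is as follows.

\begin{center}
\begin{tabular}{ll}
\toprule
degree & networks on which the PoA never has a peak between breakpoints\\
\midrule
$0<d<1$ & none\\
$d=1$ & all\\
$1<d\le\varphi$ & series-parallel, and Wheatstone with a series-parallel bridge\\
$d>\varphi$ & series-parallel\\
\bottomrule
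\end{tabular}
\end{center}

The second row is the theorem of \citet{CDS}. The positive part of the last two rows rests on three facts. The optimal average cost is concave in $\mu^d$, where $\mu$ is the demand. Between breakpoints, the equilibrium cost is convex in $\mu^d$ as long as no edge becomes cheaper. Finally, for $d\le\varphi$ the PoA can increase only while some inactive path is catching up with the active ones.

Two further results concern arbitrary networks. For every $d>1$ the PoA can have arbitrarily many local maxima between two consecutive breakpoints (Proposition~\ref{pr:many}). Moreover, each of two other properties established by \citet{CDS} characterizes the affine class: the maximum of the PoA is attained at a breakpoint, and active networks do not repeat (Theorem~\ref{th:affine}). For cost classes in our sense, the latter answers the question in their Remark~5.2.

\subsection{Related work}

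The equilibrium notion is that of \citet{War}, and its convex formulation is due to \citet{BMW}. Worst-case bounds on the PoA were obtained by \citet{RT} and \citet{Rou}. The dependence on the demand was explored by \citet{OCW}, and the limits in light and heavy traffic by \citet{CCMS}.

The closest work after \citet{CDS} is that of \citet{DAm}. He gave a computer-assisted example of a peak between breakpoints for $d=4$, on a Wheatstone network preceded by one edge. He left open the parallel and series-parallel cases and the possible number of extrema, which we settle here. Like his example, several of ours add a large constant to the cost of every path.

For several commodities, \citet{CDSphase} proved smoothness between breakpoints when the costs have positive derivatives, and compared the one-sided derivatives at breakpoints. \citet{WSW} obtained smoothness without the positivity assumption. For affine costs, they also showed that the maximum of the PoA over a cell of the demand space lies on its boundary. The description of the derivative of an equilibrium by a quadratic program, or by an electrical flow, is well known \citep{Pat,KW}. Lemma~\ref{le:derivative} is a version of these smoothness and sensitivity results, included with a short proof.

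Series-parallel networks are exactly those immune to Braess's paradox \citep{Mil,CDH,CGS}, and we use the graph-theoretic part of that characterization. BPR-type functions were singled out in a different problem, that of demand-independent optimal tolls, by \citet{CKS}.

\subsection{Organization of the paper}

Section~\ref{se:model} sets up the model. Section~\ref{se:diff} computes the derivatives of the optimal and equilibrium costs. Section~\ref{se:bpr} contains the positive results, and Section~\ref{se:examples} the matching counterexamples. Section~\ref{se:general} treats general cost classes and completes the characterization.

\section{The nonatomic routing model}\label{se:model}

A \emph{network} $\cG$ is a finite directed multigraph with edge set $\cE$, origin $O$ and destination $D$, in which every edge lies on a simple $O$--$D$ path. Unless other endpoints are specified, \emph{path} means a simple $O$--$D$ path. A \emph{subnetwork} is a union of paths. A \emph{game} is a network with a continuous nondecreasing cost $c_e\colon[0,\infty)\to[0,\infty)$ on each edge. Let $Y\subset\R^{\cE}$ be the convex hull of the incidence vectors of the paths. The feasible load profiles at demand $\mu$ form the set $\mu Y$.

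\subsection{Equilibria, optima and breakpoints}

A profile $x\in\mu Y$ is an \emph{equilibrium} if it uses only shortest paths for the edge lengths $c_e(x_e)$. Equivalently,
\begin{equation}\label{eq:VI}
\sum_e c_e(x_e)(\bar x_e-x_e)\ge0\qquad\text{for all }\bar x\in\mu Y.
\end{equation}
The equilibria are the minimizers of $\sum_e\int_0^{x_e}c_e$ over $\mu Y$. The edge costs $\tau_e(\mu)=c_e(x_e)$ are the same at all equilibria and are continuous in $\mu$. The \emph{equilibrium cost}
\[
\lambda(\mu)=\min_p\tau_p(\mu),\qquad\text{where }\tau_p=\sum_{e\in p}\tau_e,
\]
is nondecreasing. For these facts see \citet[Proposition~3.1]{CDS}.

The optimal average cost and the price of anarchy are
\[
\omega(\mu)=\frac1\mu\min_{x\in\mu Y}\sum_e x_ec_e(x_e),\qquad
\PoA(\mu)=\frac{\lambda(\mu)}{\omega(\mu)}\ge1 .
\]
If $\omega(\mu)=0$, then $\lambda(\mu)=0$ and we put $\PoA(\mu)=1$.

The \emph{active network} at $\mu$ is the union of the shortest paths at equilibrium. Every path contained in it is a shortest path.

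\begin{definition}
A \emph{regime} is a nondegenerate interval of positive demands on which the active network is constant. A \emph{breakpoint} is a positive demand that is not interior to any regime. A game has a \emph{peak} if some regime contains demands $\mu_1<\mu_2<\mu_3$ with
\[
\PoA(\mu_2)>\max\{\PoA(\mu_1),\PoA(\mu_3)\}.
\]
A game is \emph{valley-shaped} if on every regime the PoA is $C^1$ and the sign of its derivative is nondecreasing.
\end{definition}

Derivatives at the endpoints of a regime are one-sided. In a valley-shaped game the PoA on a regime is strictly decreasing, then constant, then strictly increasing, where any of the three phases may be absent. Such a game has no peak.

\citet{CDS} require in addition that the active network be constant on each side of a breakpoint, with different values on the two sides. The two definitions agree for affine costs and for series-parallel networks, by their Propositions~4.2 and~3.10.

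\subsection{Cost classes and network topologies}

\begin{definition}
A \emph{cost class} is a set $\cC$ of cost functions, not all constant, such that $a\,(c-c(0))+b\in\cC$ whenever $c\in\cC$ and $a,b\ge0$.
\end{definition}

Examples are the classes $\cB_d$ for $d>0$, the polynomials of bounded degree with nonnegative coefficients, and the convex costs.

A network is \emph{series-parallel} if it is built from single edges by series and parallel compositions. A \emph{lens} is a network with exactly two paths. They coincide from $O$ to a vertex $s$, follow two internally disjoint \emph{branches} from $s$ to a vertex $m$, and coincide from $m$ to $D$. We allow $s=O$ and $m=D$.

Every network with two distinct paths $p,q$ contains a lens. It suffices to add to $p$ the part of $q$ between its first departure from $p$ and its next visit to $p$.

\begin{definition}
A \emph{bridged network} is the union of a lens and a series-parallel network $\cN$, called the \emph{bridge}, with the following properties. The origin $v$ of $\cN$ is interior to one branch, its destination $w$ is interior to the other branch, and $\cN$ has no other vertex in common with the lens.
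\end{definition}

Figure~\ref{fi:bridged} shows a bridged network and fixes the names $P_1,\dots,P_4$ of its outer segments. The Wheatstone network is the bridged network with five edges.

\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=.9,vx/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[vx] (O) at (-5,0) {$O$};
\node[vx] (s) at (-3,0) {$s$};
\node[vx] (v) at (0,1.5) {$v$};
\node[vx] (w) at (0,-1.5) {$w$};
\node[vx] (m) at (3,0) {$m$};
\node[vx] (D) at (5,0) {$D$};
\draw[->] (O)--(s);
\draw[->] (m)--(D);
\draw[->] (s)--node[fill=white]{$P_1$}(v);
\draw[->] (v)--node[fill=white]{$P_2$}(m);
\draw[->] (s)--node[fill=white]{$P_3$}(w);
\draw[->] (w)--node[fill=white]{$P_4$}(m);
\draw[->] (v)--node[fill=white,draw]{$\cN$}(w);
\end{tikzpicture}
\caption{A bridged network. The bridge $\cN$ is series-parallel, and every other arrow is a chain of edges.}\label{fi:bridged}
\end{figure}

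\section{Differentiability of the optimal and equilibrium costs}\label{se:diff}

In this section and the next, $c_e(x)=a_ex^d+b_e$. We assume that no path has identically zero cost, since otherwise $\PoA\equiv1$. Throughout the paper we write
\[
t=\mu^d,\qquad k=d+1.
\]
For functions of the demand, a prime denotes the derivative in $\mu$ and a dot the derivative in $t$. The optimal profiles $\tx$ are the equilibria for the marginal costs $ka_ex^d+b_e$.

\begin{lemma}\label{le:optimum}
Let $d>0$. Then $\omega$ is a concave $C^1$ function of $t$, and $\dot\omega=\sum_ea_e(\tx_e/\mu)^k$. Moreover, $\PoA(\mu)\to1$ as $\mu\to0$ and as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Put $A(y)=\sum_ea_ey_e^k$ and $B(y)=\sum_eb_ey_e$. Then $\omega=\min_Y(tA+B)$ is concave in $t$. By strict convexity all minimizers agree on the edges with $a_e>0$, so they give the same value of $A$. Danskin's theorem yields the formula for $\dot\omega$, and a differentiable concave function is $C^1$.

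The limits are known in much greater generality \citep{CCMS}; here is a direct argument. We have $\lambda=tA(y)+B(y)$, where $y$ minimizes $tA/k+B$ over $Y$.

Let $t\to0$. If $\min B>0$, then $\lambda$ and $\omega$ both tend to $\min B$. Otherwise put $A_0=\min\{A:B=0\}$. Then $\lambda\le tA(y)+kB(y)\le tA_0$, and $\omega/t\to A_0$ by compactness.

Let $t\to\infty$. If $\min A>0$, then $\lambda/t$ and $\omega/t$ both tend to $\min A$. Otherwise put $B_0=\min\{B:A=0\}$. Some path has constant cost $B_0$, so $\lambda\le B_0$, and $\omega\to B_0$ by compactness.
\end{proof}

Fix a regime, and let $U$ be the affine hull of the incidence vectors of its shortest paths. For $r\in\R_+^{\cE}$ define
\begin{equation}\label{eq:R}
R(r)=\min_{u\in U}\sum_er_eu_e^2 .
\end{equation}
A point $u\in U$ is a minimizer if and only if $\sum_{e\in p}r_eu_e$ has the same value on all shortest paths $p$. That value is then $R(r)$.

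\begin{lemma}\label{le:derivative}
Let $d\ge1$. On every regime the functions $\lambda$ and $\tau_e$ are $C^1$, and
\[
\lambda'=R(r),\qquad \tau_e'=r_eu_e,
\]
where $r_e=c_e'(x_e)$ is evaluated at an equilibrium and $u$ is any minimizer in \eqref{eq:R}. In particular,
\begin{equation}\label{eq:sums}
\sum_e\tau_e'u_e=\lambda',\qquad\sum_e\tau_e'x_e=\mu\lambda'.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $R(r)$ and the products $r_eu_e$ are continuous functions of $r$. Let $r^n\to r$, with minimizers $u^n$ and $u$. We have $R(r^n)\le\sum_er_e^nu_e^2\to R(r)$. For each $\eps>0$ we eventually have $r^n\ge(1-\eps)r$, and hence $R(r^n)\ge(1-\eps)R(r)$. Therefore $R(r^n)\to R(r)$, and
\[
\sum_er_e^n(u_e-u_e^n)^2=\sum_er_e^nu_e^2-R(r^n)\to0 .
\]
It follows that $r_e^nu_e^n\to r_eu_e$.

If $a_e>0$, the load $x_e=c_e^{-1}(\tau_e)$ is unique and continuous in $\mu$. If $a_e=0$, then $r_e=0$. So $r$ is a continuous function of $\mu$.

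Take equilibria $x,\bar x$ at distinct demands $\mu,\nu$ of the regime, and put $\bar u=(\bar x-x)/(\nu-\mu)\in U$. Let $\bar r_e$ be the slope of the secant of $c_e$ between $x_e$ and $\bar x_e$, or $c_e'(x_e)$ if these loads are equal. Then
\[
\bar r_e\bar u_e=\frac{\tau_e(\nu)-\tau_e(\mu)}{\nu-\mu}.
\]
Along every shortest path these numbers add up to $(\lambda(\nu)-\lambda(\mu))/(\nu-\mu)$. Hence $\bar u$ is a minimizer for $\bar r$, and this difference quotient equals $R(\bar r)$. As $\nu\to\mu$ we have $\bar r\to r$, which gives both derivatives and their continuity. Finally, \eqref{eq:sums} holds because $u$ and $x/\mu$ belong to $U$.
\end{proof}

\section{Networks with BPR cost functions}\label{se:bpr}

\subsection{Equilibrium costs}

For affine costs, $\lambda$ is affine on each regime. The following result takes the place of this property in higher degree.

\begin{proposition}\label{pr:convex}
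Let $d>1$. If every $\tau_e$ is nondecreasing on a regime, then $\lambda$ is a convex function of $t$ on that regime.
\end{proposition}

\begin{proof}
The set $S=\{e:r_e>0\}=\{e:\tau_e>b_e\}$ grows with $\mu$, so it changes finitely many times. Since $\dot\lambda$ is continuous, it suffices to show that $\dot\lambda$ is nondecreasing on each open interval where $S$ is constant.

On such an interval, and for $e\in S$, the function $u_e=\tau_e'/r_e$ is continuous and equals $x_e'$. Hence $r_e'=(d-1)\tau_e'/x_e$. By \eqref{eq:R}, the difference $\lambda'(\nu)-\lambda'(\mu)$ lies between
\[
\sum_{e\in S}\bigl(r_e(\nu)-r_e(\mu)\bigr)u_e(\nu)^2
\quad\text{and}\quad
\sum_{e\in S}\bigl(r_e(\nu)-r_e(\mu)\bigr)u_e(\mu)^2 .
\]
Thus $\lambda''=(d-1)\sum_{e\in S}\tau_e'u_e^2/x_e$. Since $\tau_e'=0$ outside $S$, expanding the square and using \eqref{eq:sums} gives
\[
\lambda''-(d-1)\frac{\lambda'}{\mu}
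=(d-1)\sum_{e\in S}\frac{\tau_e'}{x_e}\Bigl(u_e-\frac{x_e}{\mu}\Bigr)^2\ge0 .
\]
So $\dot\lambda=\lambda'/(d\mu^{d-1})$ is nondecreasing.
\end{proof}

When some edge becomes cheaper we need a different argument. The golden ratio enters through the following inequality.

\begin{lemma}\label{le:scalar}
If $1<d\le\varphi$, then for all $x,z\ge0$,
\[
x^{d-1}(kz-x)^2\le d^2z^k+(2-d)k\,(kz^d-x^d)(z-x).
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity we may take $x=1$. The right side minus the left side is then
\[
F(z)=(1+d-d^2)+dk\,z-(2-d)k^2z^d-k^2z^2+\bigl(d^2+(2-d)k^2\bigr)z^{d+1}.
\]
The exponents are in increasing order, and $1+d-d^2\ge0$ because $d\le\varphi$. So the coefficients change sign exactly twice.

Descartes' rule of signs holds for real exponents: the number of positive zeros, counted with multiplicity, is at most the number of sign changes \citep{Jam}. Since $F(1)=F'(1)=0$, the point $1$ is the only positive zero and its multiplicity is two. As $F$ is positive for large $z$, it is nonnegative everywhere.
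\end{proof}

\begin{proposition}\label{pr:golden}
Let $1<d\le\varphi$. Suppose that at some point of a regime $\tau_p'\ge\lambda'$ for every path $p$. Then $\PoA'\le0$ at that point, with equality only if $\PoA=1$.
\end{proposition}

\begin{proof}
Let $x$ be an equilibrium and $\tx$ an optimum, and put $\xi=(k\tx-x)/(d\mu)$. The hypothesis gives $\sum_e\tau_e'\tx_e\ge\mu\lambda'$. With \eqref{eq:sums} we get $\sum_e\tau_e'\xi_e\ge\lambda'$, and therefore
\begin{equation}\label{eq:test}
\sum_er_e\xi_e^2\ge2\sum_er_eu_e\xi_e-\sum_er_eu_e^2\ge\lambda'.
\end{equation}
Adding \eqref{eq:VI} for $x$ to the same inequality for $\tx$ and the marginal costs gives
\[
\sum_ea_e(k\tx_e^{\,d}-x_e^d)(\tx_e-x_e)\le0 .
\]
Since $r_e=da_ex_e^{d-1}$, it follows from \eqref{eq:test} and Lemmas~\ref{le:scalar} and~\ref{le:optimum} that
\[
\lambda'\le\frac1{d\mu^2}\sum_ea_ex_e^{d-1}(k\tx_e-x_e)^2
\le\frac d{\mu^2}\sum_ea_e\tx_e^{\,k}=\omega'.
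\]
Hence $\omega^2\PoA'=\lambda'\omega-\lambda\omega'\le-\omega'(\lambda-\omega)\le0$. Equality forces $\lambda=\omega$ or $\omega'=0$. In the second case $a_e\tx_e=0$ for all $e$, so costs and marginal costs agree at $\tx$. Then $\tx$ is an equilibrium, and again $\PoA=1$.
\end{proof}

To apply these two propositions we need a monotonicity property of series-parallel networks.

\begin{lemma}\label{le:SP}
In a series-parallel network every $\tau_e$ is nondecreasing. Moreover, for every path $q$ and all $0\le\mu\le\nu$,
\[
0\le\tau_q(\nu)-\tau_q(\mu)\le\lambda(\nu)-\lambda(\mu).
\]
\end{lemma}

\begin{proof}
By \citet[Proposition~3.10]{CDS}, in a series-parallel network one can select equilibria whose edge loads are all nondecreasing in the demand. This gives the first claim and the lower bound.

We prove the upper bound by induction. It is trivial for one edge, and it adds up under series composition. In a parallel composition, let $q$ belong to the first component. Let $\lambda_1$ be the equilibrium cost function of that component, and $\mu_1\le\nu_1$ the flows that it receives in the selected equilibria. If $\nu_1=0$, then $\tau_q$ does not change. Otherwise $\lambda_1(\nu_1)=\lambda(\nu)$ and $\lambda_1(\mu_1)\ge\lambda(\mu)$, and the induction hypothesis gives the bound.
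\end{proof}

\subsection{Behavior of the price of anarchy}

\begin{theorem}\label{th:positive}
A game with costs in $\cB_d$ is valley-shaped in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $d=1$;
\item $d>1$ and the network is series-parallel;
\item $1<d\le\varphi$ and the network is bridged.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a regime $I$. By Lemmas~\ref{le:optimum} and~\ref{le:derivative}, the PoA is $C^1$ on $I$. Its derivative has the sign of the continuous function
\[
N=\dot\lambda\,\omega-\lambda\,\dot\omega .
\]
On any interval where $\lambda$ is convex in $t$, the function $N$ is nondecreasing, because $\mathrm dN=\omega\,\mathrm d\dot\lambda-\lambda\,\mathrm d\dot\omega\ge0$ as Stieltjes measures. In case (i) the vector $r$ is constant, so $\lambda$ is affine on $I$. In case (ii), $\lambda$ is convex in $t$ by Lemma~\ref{le:SP} and Proposition~\ref{pr:convex}. This settles the first two cases.

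Consider case (iii). If one of $P_2$, $P_3$, $\cN$ has no active edge, then deleting it leaves a series-parallel network with the same equilibria on $I$. Every $\tau_e$ is then nondecreasing on $I$, and we conclude as before. So assume that both outer paths and some path through the bridge are shortest paths on $I$.

Write $x_i$ and $\tau_i$ for the load and the cost of $P_i$, and $z$ for the flow through $\cN$. An equilibrium restricts to an equilibrium of $\cN$ with demand $z$. Let $\sigma$ be the equilibrium cost of this restriction, which is a nondecreasing function of $z$. Then
\[
x_1=x_2+z,\qquad x_4=x_3+z,\qquad\sigma=\tau_3-\tau_1=\tau_2-\tau_4 .
\]
In particular, $\sigma$ is $C^1$ on $I$.

We claim that $\tau_1,\dots,\tau_4$ are nondecreasing on $I$. Let $\Delta$ denote the increment between equilibria at a smaller and a larger demand. If $\Delta\tau_1<0$, then $\Delta x_1<0<\Delta x_3$, so $\Delta\sigma>0$ and $\Delta z>0$. This gives $\Delta x_2<0<\Delta x_4$ and hence $\Delta\sigma\le0$, a contradiction. The case $\Delta\tau_3<0$ is the same with the subsequent inequalities reversed. Reversing all edges gives the claim for $\tau_2$ and $\tau_4$. The edges of a segment carry the same load, so $\tau_e$ is nondecreasing for every edge outside the bridge.

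Next we show that at each point of $I$ one of the following holds:
\begin{enumerate}[(A)]
\item $N$ is nondecreasing near the point;
\item $N\le0$ at the point, with equality only if $\PoA=1$.
\end{enumerate}
If $\sigma'>0$, then $z$ increases nearby. By Lemma~\ref{le:SP} the edge costs in the bridge are nondecreasing there, and Proposition~\ref{pr:convex} gives (A). Suppose instead that $\sigma'\le0$. By Lemma~\ref{le:SP}, for every $v$--$w$ path $q$ of $\cN$ the increment $\Delta\tau_q$ lies between $0$ and $\Delta\sigma$. Hence $\tau_q'\ge\sigma'$. The path $p$ of the whole network that contains $q$ satisfies $\tau_p-\lambda=\tau_q-\sigma$, so $\tau_p'\ge\lambda'$. The two outer paths satisfy $\tau_p'=\lambda'$. Proposition~\ref{pr:golden} now gives (B).

Finally, let $\mu_1<\mu_2$ belong to $I$. Suppose that $N(\mu_1)>0\ge N(\mu_2)$, and let $\mu_0$ be the first zero of $N$ after $\mu_1$. Then (A) holds throughout $[\mu_1,\mu_0)$, so $N(\mu_0)\ge N(\mu_1)>0$, which is absurd. Suppose that $N(\mu_1)=0>N(\mu_2)$, and let $\mu_0$ be the last zero of $N$ before $\mu_2$. Then (A) fails at $\mu_0$, so (B) gives $\PoA(\mu_2)<\PoA(\mu_0)=1$, which is also absurd. Hence the sign of $N$ is nondecreasing.
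\end{proof}

\begin{corollary}\label{co:max}
In each case of Theorem~\ref{th:positive}, either $\PoA\equiv1$ or the PoA attains its maximum at a breakpoint.
\end{corollary}

\begin{proof}
If $\PoA\not\equiv1$, then Lemma~\ref{le:optimum} shows that there is a smallest maximizer $\mu^*>0$. If $\mu^*$ were interior to a regime, then $\PoA'$ would be positive somewhere to its left in that regime. This would give $\PoA'(\mu^*)>0$.
\end{proof}

A series-parallel network has at most $|\cE|$ breakpoints \citep[Proposition~3.10]{CDS}. So for every degree $d\ge1$ its worst demand is found among at most $|\cE|$ candidates.

\section{Examples and counterexamples}\label{se:examples}

We now show that no case can be added to Theorem~\ref{th:positive}. We begin with two observations that hold for every cost class. Write $\delta=\lambda-\omega$.

\begin{lemma}\label{le:transfer}
Let $\cC$ be a cost class.
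\begin{enumerate}[\upshape(a)]
\item If a game with costs in $\cC$ on a subnetwork of $\cG$ has a peak, then so does a game with costs in $\cC$ on $\cG$.
\item Given finitely many strict inequalities of the form $\delta(\mu)<\delta(\nu)$, adding a large constant to the edges that leave $O$ makes the same inequalities hold for the PoA. The active networks do not change.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu_1<\mu_2<\mu_3$ witness the peak. Give every additional edge a constant cost $K>\lambda(\mu_3)$. Up to demand $\mu_3$, the equilibrium costs and the active networks are unchanged. An optimum sends flow $O(1/K)$ through the additional edges, so by compactness $\omega(\mu_i)$ tends to its original value as $K\to\infty$.

(b) After adding $K$, the price of anarchy is $1+\delta/(K+\omega)$. Thus $K(\PoA-1)\to\delta$ pointwise.
\end{proof}

Subdividing an edge, or attaching edges before the origin or after the destination, has no effect if the new edges have zero cost. Hence a peak on two parallel links yields a peak on every network with at least two paths. Likewise, a peak on the Wheatstone network yields one on every bridged network.

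\subsection{Two links and the Wheatstone network}

\begin{example}\label{ex:two}
Take two parallel links with costs $x^d$ and $1+x^d$. The only breakpoint is $\mu=1$. For $\mu\ge1$ both links are active and $\mu=\lambda^{1/d}+(\lambda-1)^{1/d}$. Hence
\begin{equation}\label{eq:two}
\lambda'(1^+)=\begin{cases}d&\text{if }d<1,\\0&\text{if }d>1,\end{cases}
\qquad\qquad\lim_{\mu\to\infty}\frac{\lambda(\mu)}{\mu^d}=2^{-d}.
\end{equation}
Let $d<1$. At $\mu=1$ the optimum uses the second link, so Lemma~\ref{le:optimum} gives $\omega'(1)<d\,\omega(1)$. Since $\lambda(1)=1$, we get $\PoA'(1^+)>0$. The PoA tends to $1$ at infinity. So the game has a peak, and the maximum is not attained at the breakpoint.
\end{example}

In the rest of this section $d>1$, and all quantities are written as functions of $t$.

For $0\le\eta<1$ and $M>0$, let $\cW(\eta,M)$ be the Wheatstone network with costs
\[
c_{Ov}(x)=c_{wD}(x)=(2x)^d,\qquad c_{vD}(x)=c_{Ow}(x)=\eta(2x)^d+1-\eta,\qquad c_{vw}(x)=Mx^d.
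\]
Send a fraction $z$ of the demand along the path $OvwD$, and split the rest evenly between the outer paths. The three paths have equal cost exactly when
\begin{equation}\label{eq:W}
t\bigl[(1+z)^d-\eta(1-z)^d+Mz^d\bigr]=1-\eta .
\end{equation}
The bracket increases with $z\in[0,1]$. So all edges are active for $t\in[t_0,1]$, where $t_0=(1-\eta)/(2^d+M)<1/k$. Only $OvwD$ is active for $t<t_0$, and only the outer paths are active for $t>1$.

At $t=1$ the middle edge is empty, so $r_{vw}=0$. Test \eqref{eq:R} with the sum of the two outer paths minus the path $OvwD$. This gives
\begin{equation}\label{eq:Wslope}
0\le\dot\lambda(1^-)\le4\eta .
\end{equation}

\begin{example}\label{ex:golden}
Consider $\cW(0,M)$ on the regime $t\in[1/k,1]$. The marginal costs show that the even split between the outer paths is optimal. Hence $\omega=1+t$, whereas $\lambda=1+t(1+z)^d$. As $M\to\infty$, equation \eqref{eq:W} gives $z\to0$ and $Mz^d\to(1-t)/t$. Therefore
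\begin{equation}\label{eq:limit}
M^{1/d}\delta(t)\longrightarrow d\,t^{1-1/d}(1-t)^{1/d}.
\end{equation}
The function on the right has a unique maximum on $[0,1]$, at $t=1-1/d$. This point exceeds $1/k$ exactly when $d^2-d-1>0$, that is, when $d>\varphi$. In that case, for large $M$,
\[
\delta(1-1/d)>\max\{\delta(1/k),\delta(1)\}.
\]
By Lemma~\ref{le:transfer}(b), for every $d>\varphi$ some game on the Wheatstone network has a peak.
\end{example}

One more edge is enough to move the global maximum away from the breakpoints, for every $d>1$.

\begin{example}\label{ex:global}
Put $\kappa=k^{-1/d}$ and $\theta=\max_{0\le z\le1}(z-z^k)=\kappa(1-1/k)$, and take $\eta=\kappa^k/4$. Add to $\cW(\eta,M)$ an edge from $O$ to $D$ with constant cost $2$. For $t_0\le t<1$ the equilibrium cost of $\cW(\eta,M)$ is $2\tau_{vD}-\tau_{vw}<2$, so the new edge is inactive. For $t\ge1$ it carries the flow $\mu-1$, and all four paths cost $2$. The breakpoints are therefore $t_0$ and $1$.

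At $t=1$ it is optimal to send $\kappa/2$ along each outer path and the rest along the new edge, since all paths then have marginal cost $2$. Hence
\[
\delta(1)=(1+\eta)\theta,\qquad\dot\omega(1)=(1+\eta)\kappa^k>4\eta\ge\dot\lambda(1^-).
\]
So the PoA has a negative left derivative at $t=1$. This remains true if a constant is added to all paths.

As $M\to\infty$, both $\lambda(t_0)=t_0(2^k+M)$ and $Mt_0$ tend to $1-\eta$. Every path other than $OvwD$ costs at least $1-\eta$, so
\[
\omega(t_0)\ge\min_{0\le z\le1}\bigl[(1-\eta)(1-z)+Mt_0z^k\bigr]\longrightarrow(1-\eta)(1-\theta).
\]
Thus $\delta(t_0)<\delta(1)$ for large $M$. By Lemma~\ref{le:transfer}(b) we can arrange that $\PoA(t_0)<\PoA(1)$. Then neither breakpoint is a maximizer.
\end{example}

\begin{proposition}\label{pr:many}
For all $d>1$ and $n\ge1$ there is a game with $7n$ edges and costs in $\cB_d$ with the following property. One regime contains $n$ disjoint compact intervals, and on each of them the maximum of the PoA is attained only in the interior.
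\end{proposition}

\begin{proof}
The function $\delta$ is additive under series composition. We use two kinds of blocks, each of which has $[1/k,1]$ as a regime.

The first consists of two parallel links with costs $Lx^d$ and $Lk\zeta$, where $L>0$ and $1/k<\zeta<1$. It has $\delta=0$ for $t\le\zeta$, and $\dot\delta(1)=L(1-\zeta^{k/d})>0$.

The second is $\cW(0,M)$ with all costs multiplied by $L$. It has $\dot\delta(1^-)=-L$ by \eqref{eq:Wslope}. For fixed $L$, its function $\delta$ tends to $0$ pointwise as $M\to\infty$, by \eqref{eq:limit}.

By appending a suitable block we can therefore give $\dot\delta(1^-)$ either sign, while preserving finitely many strict inequalities between values of $\delta$ at points of $(1/k,1)$. Alternate the two kinds of blocks, and after each step choose two new points close to $1$. We obtain
\[
1/k<t_1<t_1'<\dots<t_{2n}<t_{2n}'<1
\]
such that $\delta(t_i')-\delta(t_i)$ is positive for odd $i$ and negative for even $i$. Apply Lemma~\ref{le:transfer}(b) and take the intervals $[t_{2i-1},t_{2i}']$.
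\end{proof}

\subsection{Networks that are neither series-parallel nor bridged}

Let $\cL$ be a lens contained in $\cG$. For vertices $i,j$ of $\cL$, write $i\preceq j$ if $j$ can be reached from $i$ in $\cL$. An \emph{ear of type $(i,j)$} is a simple directed path between distinct vertices $i$ and $j$ of $\cL$ that has no edge and no interior vertex in $\cL$. It is \emph{backward} if $j\prec i$, and \emph{transversal} if $i$ and $j$ are incomparable.

Every path of $\cG$ is a concatenation of ears and edges of $\cL$. Every nonbackward ear extends to a path by edges of $\cL$. We use the following known fact.

\begin{theorem}[\citealp{CDH,CGS}]\label{th:wheatstone}
A network that is not series-parallel contains a lens with a transversal ear.
\end{theorem}

Indeed, the first paper shows that such a network is vulnerable to Braess's paradox. The second shows that a vulnerable network contains an $st$-embedding of the Wheatstone graph, which is precisely a lens with a transversal ear.

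\begin{lemma}\label{le:ears}
If $\cG$ is neither series-parallel nor bridged, then it contains a lens that has a transversal ear and a nonbackward ear of a different type.
\end{lemma}

\begin{proof}
Suppose that there is no such lens. By Theorem~\ref{th:wheatstone}, some lens $\cL$ has a transversal ear, of type $(v,w)$ say. All its nonbackward ears must have this type.

We claim that no path uses a backward ear. Otherwise, let the first backward ear on some path have type $(i,j)$. Let $X$ be the set of vertices $h\prec i$ that the path has not visited before reaching $i$. Then $j\in X$ and $D\notin X$. Up to $i$ the path uses only edges of $\cL$ and ears of type $(v,w)$. Hence $s\notin X$, and $v\in X$ only if $m\preceq i$. It follows that every ear or edge of $\cL$ that starts in $X$ ends at a vertex $h\preceq i$. Since the path is simple, all the vertices of $\cL$ that it visits after $i$ belong to $X$. So it never reaches $D$, and the claim follows.

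Thus $\cG=\cL\cup\cN$, where $\cN$ is the union of the ears of type $(v,w)$. This is a network from $v$ to $w$, and it is not series-parallel because $\cG$ is not bridged. By Theorem~\ref{th:wheatstone}, $\cN$ contains a lens with a transversal ear. Extend it to a lens of $\cG$ by the $O$--$v$ and $w$--$D$ paths of $\cL$. The segment of $\cL$ from $s$ to $w$ is an ear of this new lens, and it is neither backward nor transversal. This contradicts our assumption.
\end{proof}

The next construction lets one ear run out of traffic at a demand where a second ear is useful to the planner but not yet to the drivers. The second ear makes the PoA rise. The first makes it fall just before the breakpoint, because the derivative of its cost vanishes with its load.

\begin{proposition}\label{pr:negative}
Let $d>1$. If $\cG$ is neither series-parallel nor bridged, then some game on $\cG$ with costs in $\cB_d$ has a peak.
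\end{proposition}

\begin{proof}
\emph{Step 1: the subnetwork.}
Take a lens $\cL$ as in Lemma~\ref{le:ears}, with a transversal ear of type $(v,w)$. Choose a different type $(v',w')$ of nonbackward ear, with $v'=v$ or $w'=w$ if this is possible. Fix positive edge lengths $\ell_e$ such that distinct sets of edges have distinct total lengths. Let $Q$ and $Q'$ be the shortest ears of the two types. By Lemma~\ref{le:transfer}(a) it suffices to work on $\cH=\cL\cup Q\cup Q'$.

An ear in $\cH$ starts at $v$ or $v'$ and ends at $w$ or $w'$. By the choice of $(v',w')$, every nonbackward ear in $\cH$ has type $(v,w)$ or $(v',w')$. Let $e_1$ and $e_2$ be the first edges of $Q$ and $Q'$ if $v\ne v'$, and their last edges otherwise. Every ear in $\cH$ contains exactly one of $e_1,e_2$. Those of type $(v,w)$ contain $e_1$, and those of type $(v',w')$ contain $e_2$.

If $v\preceq v'$ and $w'\preceq w$, then $Q'$ is also transversal, and we exchange the roles of the two ears. Since their types differ, we may therefore assume that these two relations do not both hold. Then adding the arcs $w\to v$ and $v'\to w'$ to $\cL$ creates no directed cycle.

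\smallskip
\emph{Step 2: potentials.}
Fix $\bar t\in(1,k)$. We construct functions $\pi_i(t)=\alpha_it+\beta_i$ on the vertices of $\cL$, with $\pi_O=0$, such that $\alpha$ is strictly increasing along $\cL$, $\beta$ is nondecreasing along $\cL$, and
\begin{equation}\label{eq:potentials}
\alpha_w<\alpha_v,\qquad\alpha_{v'}<\alpha_{w'},\qquad\pi_v(1)<\pi_w(1),\qquad\pi_{v'}(\bar t)<\pi_{w'}(\bar t).
\end{equation}
Let $V_v$ and $V_w$ be the sets of interior vertices of the branches that contain $v$ and $w$. Put $\beta_i=\beta^*>0$ if $i\in V_w$ or $m\preceq i$, and $\beta_i=0$ otherwise.

If $v'\in V_w$ and $w'\in V_v$, take $1<\beta^*<\bar t$, and take $\alpha$ close to $1$ on $V_w$ and close to $2$ on $V_v$. In all other cases $\beta_{v'}\le\beta_{w'}$. We then take $\alpha$ from a topological order of the acyclic graph of Step~1, and $\beta^*>\alpha_v-\alpha_w$. Either way \eqref{eq:potentials} holds.

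\smallskip
\emph{Step 3: the costs.}
Let $y$ be the unit flow that splits evenly between the two paths of $\cL$. Give an edge $e$ of $\cL$ from $i$ to $j$ the cost
\[
c_e(x)=(\alpha_j-\alpha_i)(x/y_e)^d+\beta_j-\beta_i .
\]
Under the loads $\mu y$, its cost is $\pi_j(t)-\pi_i(t)$ and its marginal cost is $\pi_j(kt)-\pi_i(kt)$. Thus $\mu y$ is the unique equilibrium and the optimum of $\cL$, with average cost $\pi_D(t)$.

Give each remaining edge of $\cH$ the constant cost $\eps\ell_e$, with $\eps>0$ small. By \eqref{eq:potentials} we can increase the constants on $e_1$ and $e_2$ so that $Q$ costs $\pi_w(1)-\pi_v(1)$ and $Q'$ costs $\pi_{w'}(\bar t)-\pi_{v'}(\bar t)$. Finally, add $M_1x^d$ to the cost of $e_1$ and $M_2x^d$ to the cost of $e_2$.

Define the \emph{reduced cost at level $t$} of an ear of type $(i,j)$ as its free-flow cost minus $(\pi_j(t)-\pi_i(t))$. It equals
\begin{equation}\label{eq:reduced}
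(\alpha_v-\alpha_w)(t-1)\quad\text{for }Q,\qquad(\alpha_{w'}-\alpha_{v'})(\bar t-t)\quad\text{for }Q'.
\end{equation}
It is strictly larger for the other ears of these two types, and it is positive for backward ears.

\smallskip
\emph{Step 4: the regime.}
Put $t_1=\bar t/k<1$, and consider first the game on $\cL\cup Q$ for $t\in[t_1,1]$. As $M_1\to\infty$ the flow on $Q$ tends to zero. By compactness, the equilibrium loads tend to $\mu y$ uniformly in $t$. So for large $M_1$ all edges of $\cL$ are used. For $t<1$ the ear $Q$ is used too, since otherwise the loads would be $\mu y$, and \eqref{eq:reduced} would give a shorter path. For $t=1$ the equilibrium is $\mu y$, and $Q$ is active by \eqref{eq:reduced}.

Let $T_i$ be the equilibrium distance from $O$ to $i$ in $\cL\cup Q$. Then $T_i\to\pi_i$ uniformly. The cost of $Q$, and of each edge of $\cL$, equals the increment of $T$ along it. For large $M_1$, every other ear in $\cH$ costs strictly more than the increment of $T$. For type $(v,w)$ this holds because the ear costs more than $Q$. For type $(v',w')$ it follows from \eqref{eq:reduced}, as $t\le1<\bar t$. For a backward ear the increment is negative.

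Consequently, for large $M_1$ and every $M_2$, the interval $[t_1,1]$ is a regime of $\cH$ with active network $\cL\cup Q$. Moreover, $\lambda(1)=\pi_D(1)$, and $\lambda(t_1)\to\pi_D(t_1)$ as $M_1\to\infty$.

\smallskip
\emph{Step 5: the PoA falls at $t=1$.}
At $t=1$ we have $r_e=0$ outside $\cL$, because $d>1$. So $\dot\lambda(1^-)=R(r)/d$ does not depend on $M_1$ or $M_2$. The sum $\sum_{e\in p}r_ey_e$ equals $d\alpha_D$ on the paths of $\cL$, and $d(\alpha_D+\alpha_v-\alpha_w)$ on the path through $Q$. These values differ, so $y$ is not a minimizer in \eqref{eq:R}. Hence
\[
\dot\lambda(1^-)<\frac1d\sum_er_ey_e^2=\alpha_D .
\]
As $M_1,M_2\to\infty$ the optimal flow on all ears tends to zero, so $\omega\to\pi_D$ pointwise. By concavity, $\dot\omega(1)\ge\omega(2)-\omega(1)\to\alpha_D$. So there is $M_0$ such that $\dot\lambda(1^-)<\dot\omega(1)$ whenever $M_1,M_2\ge M_0$. Since $\lambda\ge\omega$, the PoA then has a negative left derivative at $t=1$.

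\smallskip
\emph{Step 6: the PoA is lower at $t_1$.}
Fix $M_2=M_0$. At level $kt_1=\bar t$ all reduced costs are nonnegative, so $\mu y$ is optimal in $\cH$ at $t_1$. Hence $\PoA(t_1)\to1$ as $M_1\to\infty$.

At level $k$ the reduced cost of $Q'$ is negative. So at $t=1$, moving a little flow to a path through $Q'$ lowers the social cost. The saving does not depend on $M_1$, because $e_1\notin Q'$. Hence $\PoA(1)$ stays bounded away from $1$.

For large $M_1$, and $t_2$ slightly below $1$, we conclude that $\PoA(t_2)>\PoA(1)>\PoA(t_1)$.
\end{proof}

\section{Networks with general cost functions}\label{se:general}

\subsection{Two parallel links}

Let $\cC$ be a cost class, and let $\cC_0$ be the set of its nonconstant members that vanish at $0$. For $f,g\in\cC_0$, let $\Gamma(f,g)$ be the game on two parallel links with costs $c_1=1+f$ and $c_2=1+g$. The free-flow costs are equal, so both links are always active and there are no breakpoints.

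Equilibria are optimal when all costs are monomials of one degree \citep{DS}. We need a converse.

\begin{lemma}\label{le:monomial}
If $\PoA\equiv1$ in $\Gamma(f,g)$ for all $f,g\in\cC_0$, then $\cC=\cB_d$ for some $d>0$.
\end{lemma}

\begin{proof}
Fix $g\in\cC_0$ and a point $z$ at which $g$ is positive and differentiable. Such a point exists because $g$ is monotone. Put $d=zg'(z)/g(z)$.

Let $f\in\cC_0$ and $f(x)>0$. The profile $(x,z)$ is an equilibrium of $\Gamma(f/f(x),g/g(z))$, so it is optimal. Hence, for small $h$ of either sign,
\[
(x+h)\frac{f(x+h)-f(x)}{f(x)}\ge(z-h)\frac{g(z)-g(z-h)}{g(z)}=dh+o(h).
\]
The continuous function $\rho(x)=x^{-d}f(x)$ therefore satisfies $\rho(x+h)\ge\rho(x)+o(h)$ at each point of the half-line $\{f>0\}$. Its right Dini derivatives are nonnegative and its left Dini derivatives are nonpositive, so it is constant there. Since $f$ is continuous and $f(0)=0$, the half-line is $(0,\infty)$ and $d>0$. Thus every member of $\cC_0$ is a multiple of $x^d$.
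\end{proof}

\begin{proposition}\label{pr:rigid}
If no game on two parallel links with costs in $\cC$ has a peak, then $\cC=\cB_d$ for some $d\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:monomial} and Example~\ref{ex:two}, it suffices to prove that $\PoA\equiv1$ in every game $\Gamma(f,g)$. In such a game $(0,\infty)$ is a regime, and $\PoA\to1$ as $\mu\to0$. Since there is no peak, the PoA is nondecreasing. It is therefore enough to show that it comes arbitrarily close to $1$ at arbitrarily large demands.

\smallskip
\emph{Step 1: bounded costs.}
Suppose that $L=\min\{\sup c_1,\sup c_2\}$ is finite. Then $\lambda\le L$. For each $\eps>0$ there is $K$ with $xc_i(x)\ge(L-\eps)x-K$ for all $x$ and $i$. Hence $\liminf_{\mu\to\infty}\omega\ge L$, and $\PoA\equiv1$.

\smallskip
\emph{Step 2: $xf(x)$ is convex for every $f\in\cC_0$.}
We first show that $\PoA\equiv1$ in $\Gamma(f,f)$. By Step~1 we may assume that $f$ is unbounded. Then $xf(x)-nx$ has a global minimizer $z_n$, and $z_n\to\infty$ as $n\to\infty$. At demand $2z_n$ the even split is both an equilibrium and an optimum. So $\PoA\equiv1$, and the even split is optimal at every demand. This says that $xf(x)$ is midpoint convex. Being continuous, it is convex.

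\smallskip
\emph{Step 3: unbounded costs.}
Let $f$ and $g$ be unbounded. The functions $F_i(x)=xc_i(x)$ are convex. Hence $c_i$ is locally Lipschitz on $(0,\infty)$ and differentiable outside a countable set, and $x^2c_i'(x)=xF_i'(x)-F_i(x)$ is nondecreasing. It follows that $c_i'$ is locally bounded away from zero on $\{c_i>1\}$. So $c_i$ has a locally Lipschitz inverse $x_i(\ell)$ for $\ell>1$, and $x_i(\ell)\to\infty$ as $\ell\to\infty$. The profile $(x_1(\ell),x_2(\ell))$ is the equilibrium with cost $\ell$, at demand $\mu=x_1+x_2$.

Suppose that $\PoA\not\equiv1$. Then there are $\eps\in(0,1)$ and $\ell_0>1$ such that $\omega\le(1-\eps)\ell$ for all $\ell\ge\ell_0$. Let $J_i$ be the set of $\ell\ge\ell_0$ at which moving some flow to link $i$ strictly lowers the social cost. These two sets are relatively open and cover $[\ell_0,\infty)$, and they are disjoint by convexity. So one of them, say $J_1$, is the whole half-line.

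For $\ell\ge\ell_0$, write an optimum as $(x_1+h,x_2-h)$ with $h>0$, and put
\[
E_1=F_1(x_1+h)-\ell(x_1+h)\ge0,\qquad E_2=\ell(x_2-h)-F_2(x_2-h)\le\ell x_2 .
\]
Then $E_2-E_1=\mu(\ell-\omega)\ge\eps\mu\ell\ge\eps E_2$. It follows that
\begin{equation}\label{eq:share}
x_2\ge\eps\mu\ge\eps x_1\qquad\text{and}\qquad E_1\le(1-\eps)E_2 .
\end{equation}
For all but countably many $\ell$, convexity gives $E_1\ge hx_1c_1'(x_1)$ and $E_2\le hx_2c_2'(x_2)$. Hence
\[
\frac{\mathrm d}{\mathrm d\ell}\log x_2=\frac1{x_2c_2'(x_2)}\le\frac{1-\eps}{x_1c_1'(x_1)}=(1-\eps)\frac{\mathrm d}{\mathrm d\ell}\log x_1 .
\]
Integration gives $x_2=O(x_1^{1-\eps})$ as $\ell\to\infty$, which contradicts \eqref{eq:share}.
\end{proof}

\subsection{The characterization}

We can now prove the main result. A network with only one path has $\PoA\equiv1$, so we leave that case out.

\begin{theorem}\label{th:main}
Let $\cG$ be a network with at least two paths, and let $\cC$ be a cost class. The following are equivalent.
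\begin{enumerate}[\upshape(a)]
\item Every game on $\cG$ with costs in $\cC$ is valley-shaped.
\item No game on $\cG$ with costs in $\cC$ has a peak.
\item $\cC=\cB_d$, and one of the following holds:
\begin{itemize}
\item $d=1$;
\item $d>1$ and $\cG$ is series-parallel;
\item $1<d\le(1+\sqrt5)/2$ and $\cG$ is bridged.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:positive} shows that (c) implies (a), and (a) clearly implies (b). Assume (b). Since $\cG$ contains a lens, Lemma~\ref{le:transfer}(a) and Proposition~\ref{pr:rigid} give $\cC=\cB_d$ with $d\ge1$. If $d>1$, then $\cG$ is series-parallel or bridged, by Proposition~\ref{pr:negative}. If it is bridged, Example~\ref{ex:golden} gives $d\le\varphi$.
\end{proof}

The last result shows that, when the network is unrestricted, none of the three conclusions obtained by \citet{CDS} for affine costs extends to another class.

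\begin{theorem}\label{th:affine}
For a cost class $\cC$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\cC=\cB_1$.
\item No game with costs in $\cC$ has a peak.
\item In every game with costs in $\cC$, either $\PoA\equiv1$ or the PoA attains its maximum at a breakpoint.
\item In every game with costs in $\cC$, the demands that share a given active network form an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies the other statements is due to \citet[Theorem~4.4, Corollary~4.5 and Proposition~4.2]{CDS}. Propositions~\ref{pr:rigid} and~\ref{pr:many} show that (b) implies (a).

Assume (c). The games $\Gamma(f,g)$ have no breakpoints, so Lemma~\ref{le:monomial} gives $\cC=\cB_d$. Examples~\ref{ex:two} and~\ref{ex:global} exclude $d<1$ and $d>1$.

Assume (d). Consider two games with costs in $\cC$ in which all edges are active throughout an interval $J$ of positive demands. Let $f$ and $g$ be their equilibrium cost functions. We claim that $1,f,g$ are linearly dependent on $J$. The proof uses a symmetric Wheatstone network, as does the example of repetition in \citet[Proposition~5.1]{CDS}.

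If the three functions are independent, some linear combination $h$ of them takes the values $1,0,1$ at points $z_1<z_2<z_3$ of $J$. Write $h=h_1-h_2$, where $h_1$ and $h_2$ are combinations with positive coefficients. Each $h_j$ is the equilibrium cost of a game $\cH_j$ in which all edges are active on $J$: join in series a constant edge and rescaled copies of the two given games.

In the Wheatstone network, replace $Ov$ and $wD$ by copies of $\cH_1$, replace $vD$ and $Ow$ by copies of $\cH_2$, and give $vw$ zero cost. At demand $2z_i$, route $z_i$ in equilibrium through each of the four copies. The paths through $vw$ then cost $h(z_i)\ge0$ more than the others, so this is an equilibrium. For $i=2$ all edges are active, whereas for $i=1,3$ all edges except $vw$ are active. This contradicts (d) and proves the claim.

Applied to single edges, the claim shows that all members of $\cC_0$ are proportional to one function $f$. Applied to one edge and to $n$ parallel copies of it, it gives $f(x/n)=\gamma_nf(x)$ for all $x$, with $\gamma_n>0$. Hence $f>0$ on $(0,\infty)$, and $f(xz)f(1)=f(x)f(z)$ for rational $z>0$. By continuity this holds for all $z>0$, so $f(x)=f(1)x^d$ for some $d>0$. Thus $\cC=\cB_d$.

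Finally, apply the claim on $J=[1,\infty)$ to one edge with cost $x^d$ and to the game of Example~\ref{ex:two}. The equilibrium cost of that game must be an affine function of $\mu^d$ on $J$. By \eqref{eq:two} its slope is $2^{-d}$, so $\lambda'(1^+)=d\,2^{-d}$. This contradicts \eqref{eq:two} unless $d=1$.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} classifies the absence of peaks network by network. For the weaker property that the global maximum is attained at a breakpoint, we have the sufficient conditions of Corollary~\ref{co:max} and the characterization of classes in Theorem~\ref{th:affine}. We do not classify the individual networks with this weaker property, nor do we treat several origin-destination pairs.
\end{remark}

\section{List of symbols}

\begin{center}
\begin{tabular}{p{.14\textwidth}p{.76\textwidth}}
$\cB_d$ & class of the costs $ax^d+b$ with $a,b\ge0$\\
$\cC$, $\cC_0$ & cost class, and its nonconstant members that vanish at $0$\\
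$k$ & $d+1$\\
$\cL$, $\cN$ & lens and bridge\\
$r_e$ & derivative of $c_e$ at the equilibrium load\\
$R$, $u$ & value and minimizer of \eqref{eq:R}\\
$t$ & $\mu^d$\\
$x$, $\tx$ & equilibrium and optimal load profiles\\
$Y$ & set of load profiles for unit demand\\
$\delta$ & $\lambda-\omega$\\
$\lambda$ & equilibrium cost\\
$\mu$ & demand\\
$\tau_e$, $\tau_p$ & equilibrium costs of an edge and of a path\\
$\varphi$ & golden ratio $(1+\sqrt5)/2$\\
$\omega$ & optimal average cost
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem[Beckmann et~al.(1956)]{BMW}
Beckmann, M.~J., McGuire, C.~B., and Winsten, C.~B. (1956).
\emph{Studies in the Economics of Transportation}. Yale University Press.

\bibitem[Cenciarelli et~al.(2019)]{CGS}
Cenciarelli, P., Gorla, D., and Salvo, I. (2019).
A polynomial-time algorithm for detecting the possibility of Braess paradox in directed graphs.
\emph{Algorithmica}, 81. arXiv:1610.09320.

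\bibitem[Chen et~al.(2016)]{CDH}
Chen, X., Diao, Z., and Hu, X. (2016).
Network characterizations for excluding Braess's paradox.
\emph{Theory Comput. Syst.}, 59(4):747--780.

\bibitem[Colini-Baldeschi et~al.(2020)]{CCMS}
Colini-Baldeschi, R., Cominetti, R., Mertikopoulos, P., and Scarsini, M. (2020).
When is selfish routing bad? The price of anarchy in light and heavy traffic.
\emph{Oper. Res.}, 68(2):411--434.

\bibitem[Colini-Baldeschi et~al.(2018)]{CKS}
Colini-Baldeschi, R., Klimm, M., and Scarsini, M. (2018).
Demand-independent optimal tolls.
In \emph{45th International Colloquium on Automata, Languages, and Programming}.

\bibitem[Cominetti et~al.(2024a)]{CDS}
Cominetti, R., Dose, V., and Scarsini, M. (2024a).
The price of anarchy in routing games as a function of the demand.
\emph{Math. Program.}, 203:531--558. Results are numbered as in arXiv:1907.10101.

\bibitem[Cominetti et~al.(2024b)]{CDSphase}
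Cominetti, R., Dose, V., and Scarsini, M. (2024b).
Phase transitions of the price-of-anarchy function in multi-commodity routing games.
\emph{Transportation Res. Part B}, 182. arXiv:2305.03459.

\bibitem[Dafermos and Sparrow(1969)]{DS}
Dafermos, S.~C. and Sparrow, F.~T. (1969).
The traffic assignment problem for a general network.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 73B:91--118.

\bibitem[D'Ambrosio(2026)]{DAm}
D'Ambrosio, I. (2026).
An exact counterexample to affine-like price-of-anarchy shape in quartic BPR routing.
arXiv:2609.26179.

\bibitem[Jameson(2006)]{Jam}
Jameson, G.~J.~O. (2006).
Counting zeros of generalised polynomials: Descartes' rule of signs and Laguerre's extensions.
\emph{Math. Gazette}, 90:223--234.

\bibitem[Klimm and Warode(2022)]{KW}
Klimm, M. and Warode, P. (2022).
Parametric computation of minimum-cost flows with piecewise quadratic costs.
\emph{Math. Oper. Res.}, 47(1):812--846.

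\bibitem[Milchtaich(2006)]{Mil}
Milchtaich, I. (2006).
Network topology and the efficiency of equilibrium.
\emph{Games Econom. Behav.}, 57(2):321--346.

\bibitem[O'Hare et~al.(2016)]{OCW}
O'Hare, S.~J., Connors, R.~D., and Watling, D.~P. (2016).
Mechanisms that govern how the price of anarchy varies with travel demand.
\emph{Transportation Res. Part B}, 84:55--80.

\bibitem[Patriksson(2004)]{Pat}
Patriksson, M. (2004).
Sensitivity analysis of traffic equilibria.
\emph{Transportation Sci.}, 38(3):258--281.

\bibitem[Roughgarden(2003)]{Rou}
Roughgarden, T. (2003).
The price of anarchy is independent of the network topology.
\emph{J. Comput. System Sci.}, 67(2):341--364.

\bibitem[Roughgarden and Tardos(2002)]{RT}
Roughgarden, T. and Tardos, \'E. (2002).
How bad is selfish routing?
\emph{J. ACM}, 49(2):236--259.

\bibitem[Wang et~al.(2026)]{WSW}
Wang, J., Shao, H., and Wu, T. (2026).
Regularity of the price of anarchy in routing games over the multivariate demand space.
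arXiv:2610.16185.

\bibitem[Wardrop(1952)]{War}
Wardrop, J.~G. (1952).
Some theoretical aspects of road traffic research.
\emph{Proc. Inst. Civil Engineers, Part II}, 1:325--378.

\end{thebibliography}

\end{document}
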